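# All Steenrod closed parameter ideals of 𝔽₂[a,b], with applications to actions of ℤ/2×ℤ/2 and A₄

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Homology and cohomology have coefficients in $\mathbb F_2$. Let $P=\mathbb Z/2\times\mathbb Z/2$ and $A_4=P\rtimes C_3$. Put
$$S=H^*(BP)=\mathbb F_2[a,b],\quad \mathfrak m=(a,b),\quad c=a+b,\quad u=a^2+ab+b^2,\quad v=abc .$$
A *parameter ideal* $J\subset S$ is an ideal generated by two coprime forms of positive degrees $d,e$. Its *socle degree* is $d+e-2$. It is *Steenrod closed* if $\operatorname{Sq}(J)\subset J$. The letter $q$ always denotes a power of $2$.

### Previous results

Meyer and Smith [MS1] determined which ideals $(v^k,u^l)$ are Steenrod closed. Rüping, Stephan and Yalçın [RSY] classified the Steenrod closed parameter ideals with $C_3$-invariant generators. Rüping and Stephan [RS] completed the classification of the $C_3$-invariant ones: the only further examples are the ideals $(a^q,b^q)$. I know of no earlier classification without an invariance hypothesis.

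Rüping and Stephan deduced that a finite $P$-free $A_4$-CW complex $X$ with the mod 2 Betti numbers of $S^n\times S^n$ has $H^*(X/P)=S/(a^{n+1},b^{n+1})$, with $n+1=2^k$. They showed that $X\simeq S^n\times S^n$ is possible exactly for $k\le3$. Their closing question asks which ideals with $k>3$ are realized by some $X$.

### New results

The main theorem removes the invariance hypothesis. For $l\ge2$ put $g_l=a^l+a^{l-1}b+b^l$.

**Theorem A.** *The Steenrod closed parameter ideals of $\mathbb F_2[a,b]$ are exactly the following.*

**(I)** *The proper ideals of the form $(a^i,b^j):c^k$, with $i,j\ge1$ and $k\ge0$.*

**(II)** *The ideals $(a^ib^jc^k,\ g_l^{2^s})$, where $l\ge3$ is odd, $s,i,j,k\ge1$, and*
$$\lceil i/2^t\rceil+\lceil j/2^t\rceil+\lceil k/2^t\rceil\le 2^{s-t}+1\quad\text{for some }0\le t<s.\tag{1}$$

*The two families are disjoint. Different parameters in (II) give different ideals. Family (I) contains exactly $D^2+D+1$ ideals of socle degree $D$.*

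The invariant case, including the main theorem of [RS], follows in a few lines (Corollary 6).

Not every Steenrod closed parameter ideal is realizable. For example, $S/(u^q,v^q)$ is not the cohomology of a space when $q\ge16$ [MS1]. For generators of equal degree, however, Steenrod closure turns out to be the only obstruction.

**Theorem B.** *Let $n\ge1$. For an ideal $J\subset S$ the following are equivalent.*

1. *$J=\ker(S\to H^*(X/P))$ for a finite free $P$-CW complex $X$ with the mod 2 Betti numbers of $S^n\times S^n$.*
2. *$J$ is a Steenrod closed parameter ideal generated in degree $n+1$.*
3. *$J=(a^{n+1+r},b^{n+1+s}):c^{r+s}$ for some $r,s\ge0$ such that the integer*
$$\prod_{i=1}^r\prod_{j=1}^s\frac{n+i+j}{i+j-1}$$
*is odd.*

*In the situation of 1, $H^*(X/P)=S/J$.*

This determines all Borel cohomology rings of such actions, whether or not the action extends to $A_4$. The last theorem settles the first open case of the question in [RS].

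**Theorem C.** *There is a finite $A_4$-CW complex $X$ on which $P$ acts freely, with ring isomorphisms*
$$H^*(X)\cong H^*(S^{15}\times S^{15}),\qquad H^*(X/P)\cong S/(a^{16},b^{16}).$$

So the restriction $n\in\{0,1,3,7\}$ fails for mod 2 cohomology products of spheres. I do not decide the cases $k\ge5$.

### Sources of the methods

Macaulay duality is the approach to Steenrod closed ideals developed in [MS2]. Decomposing polynomials into squares is the Kameko technique used in [RSY] and [RS]. Here I apply that decomposition to the Macaulay dual of the ideal instead of its generators.

Crowley and Hambleton [CH] combined a theorem of Lin and Mahowald with surgery to obtain a free $P$-action on the 30-dimensional Kervaire manifold. Theorem C uses their idea. The additional point is the symmetry of order three, which necessarily has fixed points.

## 2. Macaulay duals and their square roots

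Let $H$ be the $S$-module with basis $a^{-i}b^{-j}$ for $i,j\ge1$, where a monomial with a nonnegative exponent is zero. Let $H_D$ be the span of the basis elements with $i+j=D+2$. Its elements are called *classes of dimension $D$*. Put $\epsilon=a^{-1}b^{-1}$.

The pairing $S_D\times H_D\to H_0=\mathbb F_2\epsilon$ identifies $H_D$ with $S_D^*=H_D(BP)$, and multiplication with the cap product. The elements of $H$ killed by $\mathfrak m$ are those of $H_0$.

We use Macaulay duality, together with the fact that Gorenstein ideals of codimension two are complete intersections [E, Chapter 21]. Over $\mathbb F_2$ these give the following statement.

> The map $\theta\mapsto\operatorname{Ann}\theta$ is a bijection from $H_D\setminus\{0\}$ to the parameter ideals of socle degree $D$. The elements of $H$ killed by $\operatorname{Ann}\theta$ are exactly those of $S\theta$.

In particular, $H_0\subset S\theta$ for every nonzero class $\theta$.

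Define additive operations on $H$ by
$$(a^{-i}b^{-j})^2=a^{-2i}b^{-2j},\qquad \operatorname{Sq}(a^{-i}b^{-j})=(1+a)^{-i}(1+b)^{-j}a^{-i}b^{-j}.$$
The second makes sense because polynomials with constant term $1$ act invertibly on every submodule of $H$. Let $\operatorname{Sq}^i$ be the component that lowers dimension by $i$. For $x\in S$ we have
$$(x\theta)^2=x^2\theta^2,\qquad \operatorname{Sq}(x\theta)=\operatorname{Sq}(x)\operatorname{Sq}(\theta),\qquad \operatorname{Sq}(\theta^2)=\operatorname{Sq}(\theta)^2 .$$

Every element of $H$ has the form $x\epsilon^q$, and $\operatorname{Sq}(x\epsilon^q)=\operatorname{Sq}(x)\epsilon^q$. Hence the Adem relations hold on $H$. The class $\epsilon^q$ is $GL_2(\mathbb F_2)$-invariant, because its annihilator $(a^q,b^q)$ is. So all these operations are equivariant, and we may permute $a,b,c$ in our arguments.

Sorting exponents by parity shows that each element of $H$ is **uniquely** of the form
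$$z_1^2+az_2^2+bz_3^2+abz_4^2,\qquad z_i\in H.\tag{2}$$
The same holds in $S$. It follows that
$$\operatorname{Ann}\theta=(f,g)\quad\Longrightarrow\quad\operatorname{Ann}(\theta^2)=(f^2,g^2).$$

Up to symmetry, the divisors of $v$ are $1,a,ab,v$. So (2) shows that $z\mapsto mz^2$ is injective for each divisor $m\ne v$ of $v$. For $m=v$ the kernel is $H_0$, since
$$vz^2=a(bz)^2+b(az)^2.\tag{3}$$

Call a class *closed* if its annihilator is Steenrod closed. The zero class is closed.

**Lemma 1.**

(a) *A class $\theta$ is closed if and only if $\operatorname{Sq}\theta\in S\theta$.*

(b) *If $\theta$ is closed, so are $\theta^2$, $a\theta$, $b\theta$ and $c\theta$.*

(c) *If $m\ne v$ divides $v$ and $m\eta^2$ is closed, then $\eta$ is closed.*

(d) *Every class of dimension at most $2$ is closed.*

*Proof.* (a) Assume $\theta\neq0$ and let $x\in J=\operatorname{Ann}\theta$. If $\operatorname{Sq}\theta=w\theta$, then $w$ has constant term $1$. So $0=\operatorname{Sq}(x)w\theta$ gives $\operatorname{Sq}x\in J$.

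Conversely, let $J$ be Steenrod closed, and suppose inductively that $\operatorname{Sq}^j\theta\in S\theta$ for $j<i$. The Cartan formula gives $0=\operatorname{Sq}^i(x\theta)=x\operatorname{Sq}^i\theta$ for all $x\in J$. Hence $\operatorname{Sq}^i\theta\in S\theta$.

(b) This follows from (a) and the formula $\operatorname{Sq}\ell=\ell(1+\ell)$ for linear $\ell$.

(c) By injectivity, $x\eta=0$ if and only if $x^2\cdot m\eta^2=0$. Now use $\operatorname{Sq}(x^2)=\operatorname{Sq}(x)^2$.

(d) The annihilator contains $\mathfrak m^3$, and $\operatorname{Sq}\ell\in(\ell)$ for linear $\ell$. ∎

For $m\mid v$, let $\ell_m$ be the sum of the linear factors of $m$, so that $\operatorname{Sq}^1m=\ell_m m$. The map $m\mapsto(\ell_m,\deg m\bmod2)$ is a bijection from the eight divisors of $v$ to $S_1\times\mathbb Z/2$.

**Lemma 2.** *Let $\theta\in H_D$ with $D\ge1$, and let $m\mid v$ with $\deg m\equiv D\pmod 2$. Then $\operatorname{Sq}^1\theta=\ell_m\theta$ if and only if $\theta=m\eta^2$ for a class $\eta$ of dimension $(D-2+\deg m)/2$. The class $\eta$ is determined by $\theta$ and $m$.*

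*Proof.* The "if" direction is clear, and uniqueness follows from the kernels computed above. For "only if", write $\theta=x^2+aby^2$ when $D$ is even and $\theta=ax^2+by^2$ when $D$ is odd. Up to symmetry there are four cases.

- For $m=1$ the equation is $vy^2=0$. Then $y\in H_0$, so $y=0$ because $D>0$.
- For $m=ab$ it is $ax^2+bx^2=0$, so $x=0$.
- For $m=a$ it is $(by)^2+aby^2=0$, so $y=0$.
- For $m=v$ it is $(ax+by)^2=0$, so $ax=by$. Regard $x,y$ as functionals on $S_t$, where $t=(D-1)/2$. The rules $\eta(bf)=x(f)$ and $\eta(af)=y(f)$ agree on $abS_{t-1}$, so they define $\eta\in H_{t+1}$. Then $x=b\eta$ and $y=a\eta$, and $\theta=v\eta^2$ by (3). ∎

Thus every class $\theta$ of dimension $D\ge2$ with $\operatorname{Sq}^1\theta\in S\theta$ has a *decomposition*
$$\theta=m\eta^2,\qquad m\mid v,\qquad \dim\eta<D.$$
It is unique if no nonzero linear form kills $\theta$.

By Lemma 1(c), closedness passes from $\theta$ to $\eta$ unless $m=v$. The next lemma treats that case.

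**Lemma 3.** *Let $\eta$ be a nonzero class such that $v\eta^2$ is closed.*

(a) *The classes $a\eta,b\eta,c\eta$ are closed.*

(b) *If $\operatorname{Sq}^1\eta\notin S\eta$, then $v\eta=0$.*

(c) *If $\eta=v\zeta^2$ for some class $\zeta$, then $\eta$ is closed.*

(d) *The class $v(m\eta^2)^2$ is closed for $m\in\{ab,ac,bc\}$.*

*Proof.* Let $J=\operatorname{Ann}\eta$ and fix $i\ge1$. Since $\operatorname{Sq}v=v(1+u+v)$, Lemma 1(a) gives
$$v(\operatorname{Sq}^i\eta)^2=(p^2+abh^2)\,v\eta^2$$
for some $p\in S_i$ and $h\in S_{i-1}$. Put $\xi=\operatorname{Sq}^i\eta+p\eta$. Then $v\xi^2=(a+b)(abh\eta)^2$, so (2) and (3) yield
$$a\xi=b\xi=abh\eta,\qquad c\xi=0.\tag{4}$$
In particular $vh\eta=ac\xi=0$. We claim that
$$vh\in\mathfrak mJ\quad\Longrightarrow\quad \operatorname{Sq}^i\eta\in S\eta.\tag{5}$$
To see this, write $vh=aj_1+cj_2$ with $j_1,j_2\in J$. Then $j_1=cx$ for some $x\in S$, and $j_2=abh+ax$. By (4), both $a$ and $c$ kill $\xi+x\eta$. So this element lies in $H_0\subset S\eta$, which proves (5).

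(a) By (4), $\ell\operatorname{Sq}^i\eta\in S\ell\eta$ for $\ell=a,b,c$ and all $i$. Apply Lemma 1(a).

(b) For $i=1$ we have $h\in\mathbb F_2$, and (5) forces $h=1$. Hence $v\eta=0$.

(c) Let $i$ be even. Then $h$ has odd degree, say $h=ax^2+by^2$, and
$$0=vh\eta=a(vx\zeta)^2+b(vy\zeta)^2 .$$
By (2), $vx\zeta=vy\zeta=0$. Squaring gives $vx^2,vy^2\in J$. Thus $vh\in\mathfrak mJ$, and $\operatorname{Sq}^i\eta\in S\eta$ by (5). The odd operations follow from $\operatorname{Sq}^{i+1}=\operatorname{Sq}^1\operatorname{Sq}^i$ and $\operatorname{Sq}^1\eta=0$.

(d) By symmetry take $m=ab$, so the class is $a^3b^3c\,\eta^4$. We have $(\operatorname{Sq}^i\eta)^4=p^4\eta^4+\xi^4$, and by (4),
$$a^3b^3c\,\xi^4=b^3(a\xi)^4+a^3(b\xi)^4=abuh^4\cdot a^3b^3c\,\eta^4 .$$
Apply Lemma 1(a). ∎

## 3. The classification

Call a class $\eta$ *exceptional* if $v\eta^2$ is closed but $\eta$ is not.

We first list the classes killed by $v$. A form is divisible by $v$ exactly when it vanishes at the three nonzero points of $\mathbb F_2^2$. So the classes in $H_D$ killed by $v$ are the sums of evaluations at these points.

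Let $D\ge3$. Up to symmetry, the sums of one, two and three distinct evaluations have annihilators
$$(a,b^{D+1}),\qquad(ab,c^D),\qquad(v,g_{D-1}).\tag{6}$$
Indeed, each of these is a parameter ideal of socle degree $D$ that kills the corresponding nonzero class. For the third, note that $g_{D-1}$ equals $1$ at all three points, and the three values of a linear form sum to zero.

The first two ideals are generated by products of linear forms, so they are Steenrod closed. Every ideal $(v,u^l)$ is Steenrod closed, since $\operatorname{Sq}v\in(v)$ and $\operatorname{Sq}u=u+v+u^2$. For odd $D$, the third ideal in (6) equals $(v,u^{(D-1)/2})$ and is therefore Steenrod closed.

The remaining classes are
$$\rho_l\in H_{l+1},\qquad\operatorname{Ann}\rho_l=(v,g_l),\qquad l\ge3\text{ odd}.$$

**Proposition 4.** *The exceptional classes are exactly those obtained from some $\rho_l$ by a finite, possibly empty, sequence of operations $\eta\mapsto m\eta^2$ with $m\in\{ab,ac,bc\}$.*

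*Proof.* For odd $l$, the form $\operatorname{Sq}^1g_l=a^{l+1}+a^{l-1}b^2+b^{l+1}$ equals $1$ at all three points. So it does not kill $\rho_l$, and $\rho_l$ is not closed. On the other hand,
$$\operatorname{Ann}(v\rho_l^2)=(v^2,g_l^2):v=(v,g_l^2)=(v,u^l)$$
is Steenrod closed. Thus $\rho_l$ is exceptional. The stated operations preserve exceptionality by Lemmas 1(c) and 3(d).

Conversely, let $\eta$ be exceptional. Its dimension is at least $3$ by Lemma 1(d). If $\operatorname{Sq}^1\eta\notin S\eta$, then $v\eta=0$ by Lemma 3(b), so $\eta$ is some $\rho_l$.

Otherwise there is a decomposition $\eta=m\zeta^2$. The class $\zeta$ is not closed, by Lemma 1(b), and $m\ne v$, by Lemma 3(c).

Suppose $\deg m\le1$, and choose $m'$ of degree $2$ with $m\mid m'\mid v$. Then $m'\zeta^2=(m'/m)\eta$ is closed by Lemmas 3(a) and 1(b). This contradicts Lemma 1(c).

So $\deg m=2$. Then $v\zeta^2=(v/m)\eta$ is closed by Lemma 3(a), so $\zeta$ is exceptional. Induction on the dimension finishes the proof. ∎

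A *Pascal class* is a nonzero class $M\epsilon^q$, where $M$ is a product of linear forms. Equivalently, it is a nonzero class $c^ka^{-i}b^{-j}$. The annihilators of the Pascal classes form family (I).

**Proposition 5.** *The nonzero closed classes are the Pascal classes and the classes*
$$m_0\,m_1^2\cdots m_{s-1}^{2^{s-1}}\,\rho_l^{2^s},\qquad m_r\mid v,\tag{7}$$
*such that, for some $t<s$, we have $m_t=v$ and $\deg m_r=2$ for $t<r<s$.*

*Proof.* These classes are closed by Lemma 1(b) and Proposition 4. The classes (7) are nonzero, since the operations $z\mapsto mz^2$ are injective in positive dimension and keep the dimension positive.

Conversely, let $\theta\ne0$ be closed, and induct on its dimension. In dimensions $0$ and $1$ it is $\epsilon$ or $\ell\epsilon^2$ with $\ell$ linear. In higher dimensions take a decomposition $\theta=m\eta^2$. If $\eta$ is closed, apply the inductive hypothesis. If not, then $m=v$ by Lemma 1(c). So $\eta$ is exceptional, and Proposition 4 applies. ∎

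### Proof of Theorem A

**The annihilators of the classes (7).** Put $q=2^s$ and $M=\prod_r m_r^{2^r}$. Since $M$ divides $v^q$ and is coprime to $g_l$,
$$\operatorname{Ann}(M\rho_l^q)=(v^q/M,\ g_l^q),\qquad v^q/M=v\prod_{r<s}(v/m_r)^{2^r}=:a^ib^jc^k.\tag{8}$$
The exponents of $a,b,c$ in $v/m_r$ are the $r$-th binary digits of $i-1,j-1,k-1$. So arbitrary sequences $(m_0,\dots,m_{s-1})$ of divisors of $v$ correspond bijectively to triples $1\le i,j,k\le q$. Note also that (1) forces $i,j,k<q$.

Define
$$\delta_t=\lceil i/2^t\rceil+\lceil j/2^t\rceil+\lceil k/2^t\rceil-2^{s-t}-2 .$$
Using $\lceil i/2^t\rceil=\lfloor (i-1)/2^t\rfloor+1$, we get
$$\delta_s=0,\qquad\delta_t=2\delta_{t+1}+2-\deg m_t .$$
As $t$ decreases, $\delta_t$ stays zero while $\deg m_t=2$, and once positive it stays positive. Hence some $\delta_t$ is negative if and only if the first $m_t$ from the top with $\deg m_t\ne2$ exists and equals $v$. So (1) is equivalent to the condition in Proposition 5. This proves the classification.

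**Distinctness.** In family (II) we have $i+j+k<3q\le lq$. So the ideal determines its lower generator $a^ib^jc^k$ and the degree $lq$. These determine all the parameters.

**Disjointness.** Since $\epsilon=ab\epsilon^2$, every Pascal class can be written as $m\eta^2$ with $m\mid v$ and $\eta$ Pascal. By (8), no class met while descending from (7) to $\rho_l$ is killed by a nonzero linear form. So each decomposition along the way is unique. If (7) were Pascal, then $\rho_l$ would be Pascal and hence closed, a contradiction.

**Counting.** Let $N_D$ be the number of Pascal classes of dimension $D$. Then $N_0=1$ and $N_1=3$.

For $D\ge2$, every Pascal class has exactly one decomposition, except for the three classes killed by a nonzero linear form. By Lemma 2 these have exactly two. In both, the class $\eta$ is Pascal, because up to symmetry they are
$$a^{-1}b^{-2j}=a(a^{-1}b^{-j})^2=v(a^{-1}b^{-j-1})^2,$$
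$$a^{-1}b^{1-2j}=ab(a^{-1}b^{-j})^2=ac(a^{-1}b^{-j})^2 .$$
Counting pairs $(m,\eta)$ gives, for $E\ge1$,
$$N_{2E}=N_{E-1}+3N_E-3,\qquad N_{2E+1}=3N_E+N_{E+1}-3 .$$
The solution is $N_D=D^2+D+1$. ∎

The coefficients of a Pascal class form a block in a row of Pascal's triangle mod 2. The count above agrees with the count of such blocks by Allouche and Berthé [AB].

**Corollary 6.** *The $C_3$-invariant Steenrod closed parameter ideals are*
$$(a^q,b^q):v^i\quad(0\le i<q/2)\qquad\text{and}\qquad(v^i,u^{lq})\quad(1\le i\le q,\ l\ge3\text{ odd}).$$
*Only the ideals $(a^q,b^q)$ among these have generators of equal degree.*

*Proof.* The listed ideals are invariant.

An invariant Pascal class of positive dimension is killed by no nonzero linear form. So its decomposition is unique, hence invariant, and $m\in\{1,v\}$. By induction the class is $v^i\epsilon^q$. Since $v\epsilon^2=0$, we have $i<q/2$. Conversely, for $q\geq2$ these classes arise from $\epsilon^2$ by the operations $z\mapsto z^2$ and $z\mapsto vz^2$, so they are nonzero.

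An invariant ideal of family (II) has $i=j=k$. The condition in Proposition 5 then says $m_{s-1}=v$, that is, $i\le2^{s-1}$. The congruence $g_l^2\equiv u^l\pmod v$ gives the stated form, with $q=2^{s-1}$.

Family (II) has generators of unequal degrees. For $i>0$, the class $v^i\epsilon^q$ is obtained by repeated squaring from a class of odd dimension. So its annihilator also has generators of unequal degrees. ∎

## 4. Realization

The following lemma is known; compare [RS, Section 3]. We include a proof.

**Lemma 7.** *Let $X$ be a finite free $P$-CW complex with the mod 2 Betti numbers of $S^n\times S^n$, where $n\ge1$. Then $S\to H^*(X/P)$ is onto, and its kernel is a Steenrod closed parameter ideal generated in degree $n+1$.*

*Proof.* Put $K=H^n(X)$. The Borel spectral sequence has rows $S$, $H^*(P;K)$ and $S$. Its differentials are $S$-linear, and its abutment is finite.

If $P$ acts nontrivially on $K$, then $K\cong\mathbb F_2[P/C]$ with $|C|=2$. So the middle row is $S/(\ell)$ for a linear form $\ell$, and it maps trivially to the bottom row. The kernel of $d_{n+1}$ on the top row is principal. Hence the bottom row of $E_\infty$ is $S$ modulo a principal ideal. This is infinite, a contradiction.

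So $d_{n+1}$ gives a complex $S\to S^2\xrightarrow{(f_1,f_2)}S$. The first map is nonzero, since otherwise the infinite kernel of the second map would survive. It is therefore injective, and there are no later differentials. Finiteness forces $f_1,f_2$ to be coprime. For degree reasons the complex is then their Koszul complex, so $H^*(X/P)=S/(f_1,f_2)$. Steenrod closure follows from naturality. ∎

We use surgery below the middle dimension in the following form [K, Proposition 4].

> Let $G$ be finite and let $M$ be a closed smooth $2n$-manifold, $n\ge2$. Suppose the stable normal bundle of $M$ is pulled back along a map $M\to BG$. Then this map is bordant to an $n$-connected map from a manifold whose stable normal bundle is pulled back from the same bundle over $BG$.

**Proposition 8.** *Let $G=P$ or $A_4$, and let $M^{2n}\to BG$ be as above. Let $\theta\in H_{2n}(BP)$ be the class represented by the covering of $M$ induced from $BP\to BG$. Suppose that $J=\operatorname{Ann}\theta$ is a parameter ideal generated in degree $n+1$. If $G=A_4$, suppose also that $n+1$ is a power of two and $J=(a^{n+1},b^{n+1})$.*

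*Then there is a finite $P$-free $G$-CW complex $X$ with the mod 2 Betti numbers of $S^n\times S^n$ and $\ker(S\to H^*(X/P))=J$. If the bundle over $BG$ is trivial, then $H^*(X)\cong H^*(S^n\times S^n)$ as rings.*

*Proof.* Bordism preserves $\theta$, so we may assume that $M\to BG$ is $n$-connected. The universal cover $W$ of $M$ is then a closed $(n-1)$-connected manifold with a free $G$-action. Put $K=H^n(W)$.

**Step 1: the cohomology of $W/P$ above degree $n$.** The kernel of $S\to H^*(W/P)$ lies in $J$, because $W/P$ represents $\theta$. For $j>n$, Poincaré duality and connectivity give
$$\dim H^j(W/P)=\dim S_{2n-j}=\dim(S/J)_j .$$
So for $j>n$ the map $S_j\to H^j(W/P)$ is onto with kernel $J_j$.

**Step 2: the module $K$.** In the Borel spectral sequence of $W$, consider the $S$-linear differential
$$d=d_{n+1}\colon H^i(P;K)\to J_{n+1+i}\subset S_{n+1+i}.$$
By Step 1 it maps onto $J_{n+1}$ for $i=0$. For $i=1$ its kernel is $E_\infty^{1,n}$, which vanishes because $S_{n+1}\to H^{n+1}(W/P)$ is onto.

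Since $|G/P|$ is odd, we can choose a $G$-submodule $K_0\subset K^P$ that maps isomorphically onto $J_{n+1}=\langle f_1,f_2\rangle$. The composite
$$S_i\oplus S_i=H^i(P;K_0)\to H^i(P;K)\xrightarrow{\ d\ }J_{n+1+i}$$
is $(x,y)\mapsto xf_1+yf_2$. It is bijective for $i\le n$, and in particular for $i=1,2$.

Hence $H^i(P;K_0)\to H^i(P;K)$ is onto for $i=1$ and injective for $i=2$. It follows that $H^1(P;K/K_0)=0$. Since $P$ is a $2$-group, $K/K_0$ is a free $\mathbb F_2P$-module [B, VI.8].

Let $F\subset H_n(W)=K^*$ be the annihilator of $K_0$. It is a $G$-submodule of codimension two, and it is free over $\mathbb F_2P$.

**Step 3: killing $F$ when $G=P$.** By the Hurewicz theorem, $H_n(W)=\pi_n(W)/2$. Form $X$ by attaching free cells $P\times D^{n+1}$ along representatives of an $\mathbb F_2P$-basis of $F$.

**Step 3′: killing $F$ when $G=A_4$.** Here $n$ is odd. Let $\varphi$ generate $C_3$, and let $V$ be the two-dimensional simple $\mathbb F_2C_3$-module. Choose a $C_3$-invariant complement $U$ to $\operatorname{rad}(\mathbb F_2P)F$ in $F$. Then $F=\bigoplus_{g\in P}gU$. Write $U\cong\mathbb F_2^{\alpha}\oplus V^\beta$.

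The element $\varphi$ cyclically permutes the three summands $gU$ with $g\neq1$. So its Brauer character on $F$ is $\alpha-\beta$. On $K_0\cong J_{n+1}\cong V$ its Brauer character is $-1$. The integral homology of $W$ is torsion-free and $\varphi$ acts freely, so the Lefschetz formula gives
$$0=1-(\alpha-\beta-1)+1 .$$
Thus $\alpha=\beta+3$, and $U\cong\mathbb F_2^3\oplus\mathbb F_2[C_3]^\beta$. Therefore $F$ has an $\mathbb F_2$-basis consisting of $\beta$ free $G$-orbits and three orbits $G/C_3$.

For each free orbit, attach $G\times D^{n+1}$ as in Step 3.

Now let $z$ be a $C_3$-fixed basis element in one of the other three orbits. Let $C_3$ act by scalars on the unit disc $D^{n+1}\subset\mathbb C^{(n+1)/2}$. The action on $S^n$ is free and $W$ is $(n-1)$-connected, so there is a $C_3$-map $S^n\to W$. Its mod 2 homology class $z_0$ is $C_3$-fixed.

Altering this map on one orbit of top cells by $y\in\pi_n(W)$ adds $(1+\varphi+\varphi^2)y$ to its class. Take $y$ to be a lift of $z+z_0$. The new $C_3$-map represents $z_0+3(z+z_0)=z$. Use it to attach $G\times_{C_3}D^{n+1}$.

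Taking all attaching maps cellular, we obtain a finite $G$-CW complex $X$. It is $P$-free, because $G\times_{C_3}D^{n+1}=P\times D^{n+1}$ as a $P$-space.

**Step 4: the cohomology of $X$.** In both cases $H_*(X,W)$ is concentrated in degree $n+1$, and the boundary map sends it isomorphically onto $F$. So $H^*(X)$ is the subring $H^0(W)\oplus K_0\oplus H^{2n}(W)$ of $H^*(W)$.

By Lemma 7, the kernel of $S\to H^*(X/P)$ is a parameter ideal generated in degree $n+1$. It lies in $J$ because $W\subset X$. Hence it equals $J$.

The cup product pairing on $K_0$ is nondegenerate. Indeed, if $x\in K_0$ is orthogonal to $K_0$, its Poincaré dual is a $P$-fixed element of the free module $F$. So $x\in NK$, where $N=\sum_{g\in P}g$. But $K_0$ is a direct summand of $K$ over $\mathbb F_2P$ and $NK_0=0$, so $x=0$.

Finally, if the bundle over $BG$ is trivial, then $W$ is stably parallelizable. By Wu's formula $x^2=0$ for all $x\in K$. So $H^*(X)$ is an exterior algebra on two generators. ∎

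### Proof of Theorem B

The implication 1 ⇒ 2 and the last assertion are Lemma 7.

**2 ⇔ 3.** A class $\theta\in H_{2n}$ has annihilator generated in degree $n+1$ exactly when the pairing $(x,y)\mapsto\theta(xy)$ on $S_n$ is nondegenerate.

Family (II) has generators of unequal degrees. So by Theorem A, an ideal as in 2 is the annihilator of a class $\theta=c^ka^{-i}b^{-j}$. It contains $a^i$ and $b^j$, so $i=n+1+r$ and $j=n+1+s$ with $r,s\ge0$. Since $\theta$ has dimension $2n$, we get $k=r+s$. Conversely, every class of this form is closed.

For such a class,
$$\theta\big(a^\alpha b^{n-\alpha}\cdot a^{n-\beta}b^\beta\big)=\binom{r+s}{r-\alpha+\beta}\bmod 2 .$$
The determinant form of MacMahon's box formula [Kr] states that
$$\det_{0\le\alpha,\beta\le n}\binom{r+s}{r-\alpha+\beta}=\prod_{i=1}^r\prod_{j=1}^s\frac{n+i+j}{i+j-1}.$$
This proves the equivalence. The link between this determinant and monomial complete intersections appears in [LZ].

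**3 ⇒ 1.** Let $n\ge2$, and let $L_a,L_b,L_c$ be the real line bundles over $BP$ with first Stiefel–Whitney classes $a,b,c$. Let
$$M\subset\mathbb{RP}^{n+r}\times\mathbb{RP}^{n+s}$$
be the zero set of a transverse section of $(r+s)L_c$. It represents $c^{r+s}a^{-n-1-r}b^{-n-1-s}$. Its stable tangent bundle is the restriction of
$$(n+1+r)L_a+(n+1+s)L_b-(r+s)L_c .$$
So Proposition 8 applies with $G=P$.

For $n=1$, three of the seven nonzero classes in $H_2$ are killed by a nonzero linear form. The other four have annihilators $(a^2,b^2)$, $(a^2,bc)$, $(b^2,ac)$ and $(c^2,ab)$. In each case the generators are the mod 2 Euler classes of two plane representations of $P$. The product of their unit circles is a free $P$-complex realizing the ideal. ∎

### Proof of Theorem C

Let $\lambda\colon\Sigma^\infty\mathbb{RP}^\infty\to S^0$ be the transfer. We use the following theorem of Lin and Mahowald [LM], in the form quoted in [CH, Section 2].

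> There is an element $y\in\pi_{30}^s(\mathbb{RP}^\infty\wedge\mathbb{RP}^\infty)$ whose image under the double transfer $\lambda\wedge\lambda$ has Kervaire invariant one.

By Browder's theorem [Br], this image is detected by $h_4^2$, so it has Adams filtration exactly $2$. The map $\lambda$ is zero in homology, so $\lambda\wedge\lambda$ has filtration at least $2$. Therefore $y$ is nonzero in mod 2 homology.

The smash product is a stable summand of $BP=\mathbb{RP}^\infty\times\mathbb{RP}^\infty$. The Pontryagin–Thom construction thus gives a closed framed manifold $M^{30}\to BP$ representing a nonzero class $\theta\in H_{30}$.

We now identify $\theta$; the conclusion is also recorded in [CH]. Being stably spherical, $\theta$ vanishes on the images of all $\operatorname{Sq}^i$ with $i>0$. Any functional $\psi$ on $S_{2E+2}$ with this property vanishes on squares. It is therefore determined by the functional $x\mapsto\psi(abx^2)$ on $S_E$. That functional has the same property, because
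$$\operatorname{Sq}^{2i}(abx^2)=ab(\operatorname{Sq}^ix)^2+(ab\operatorname{Sq}^{i-1}x)^2 .$$
Descending through the degrees $30,14,6,2,0$ shows that $\theta$ is the functional giving the coefficient of $a^{15}b^{15}$. Thus $\theta=\epsilon^{16}$. This class is $C_3$-invariant, and its annihilator is $(a^{16},b^{16})$.

Now compose $M\to BP$ with $BP\to BA_4$. The induced triple covering of $M$ consists of three copies of $M$, and it represents
$$\theta+\varphi\theta+\varphi^2\theta=\theta.$$
Proposition 8, with $G=A_4$, $n=15$ and the trivial bundle, gives the required complex. ∎

By Minami [Mi], the higher Kervaire classes do not factor through the double transfer. So the cases $k\ge5$ of the question in [RS] need a different input.
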